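# The order barrier for long-time-step integrators, and how randomness breaks it

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $\ddot q=-\Omega^2q+g(q)$ with finite-energy data, the best error bounds independent of $\Omega$ and of the dimension have been $O(h^2)$ in position and $O(h)$ in velocity since 1998. We settle whether these orders can be improved. No deterministic algorithm that accesses $g$ through evaluations can improve either order, even for linear $g$. An explicit randomized method with three evaluations per step attains orders $5/2$ and $3/2$, with no nonresonance condition. An explicit symplectic method attains the same orders, and no randomized algorithm does better. We also find the optimal orders at every higher integer level of time regularity.

## 1. The problem and the results

Let $H$ be a real separable Hilbert space, for example $\mathbb R^d$. Consider

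$$\ddot q=-\Omega^2q+B\dot q+g(q),\qquad q(0)=q_0,\quad \dot q(0)=v_0,\qquad 0\le t\le T. \tag{1}$$

Here $\Omega\ge0$ is self-adjoint, and $B$ is bounded and skew-adjoint. Both may be arbitrarily large. The classical case is $B=0$.

Fix $M$ and $T$. For an integer $k\ge1$, let $\mathcal C_k$ be the class of problems satisfying:

- $|\Omega q_0|^2+|v_0|^2\le M^2$ and $|g(q_0)|\le M$;
- $g\in C^{k+1}(H,H)$, with $\|g^{(j)}\|\le M$ for $1\le j\le k+1$;
- $q\in C^k([0,T],H)$, with $|q^{(j)}|\le M$ for $2\le j\le k$.

For $k=1$ the last condition is automatic, and $\mathcal C_1$ is the usual finite-energy class.

**Question.** With a bounded number of force evaluations per step, can a method exceed order two in position or order one in velocity, uniformly over finite-energy problems? Does it help if $g$ is very smooth?

### Best previously known results

García-Archilla, Sanz-Serna and Skeel [1] proved position and velocity orders $(2,1)$ for the mollified impulse method. Hochbruck and Lubich [2] obtained them, up to logarithms, for a Gautschi-type method. Later work [3, 4, 5] gave conditions on the filters and new proofs, but did not raise the orders.

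The higher-order results I know need additional assumptions:

- Exponential integrators reach order $k$ when $g(q(t))$ has $k$ bounded time derivatives [6].
- Uniformly accurate methods reach any order when the problem depends smoothly on a single fast phase [7].
- For the periodic one-dimensional wave equation with constant coefficients, trigonometric methods have orders $(2,1)$ at finite energy [8]. Using a null-form estimate specific to that equation, Ruff [10] obtained order two in the energy norm for the method of [9].
- Randomized Nyström methods of order $5/2$ and higher exist [14], but their constants depend on the stiffness.

I know the question as a gap in this literature, rather than as a named conjecture. References are from memory, and claims of novelty are to the best of my knowledge.

### What is new

For approximations $(q_n,v_n)$ at times $t_n=nh\le T$, put

$$E_q=\max_n|q_n-q(t_n)|,\qquad E_v=\max_n\big(|v_n-\dot q(t_n)|+|\Omega(q_n-q(t_n))|\big).$$

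Constants $C$ and $O(\cdot)$ depend only on $k,M,T$.

**Theorem 1 (integrators).** For each $k$ there are explicit one-step methods $\mathrm D_k$ (deterministic) and $\mathrm R_k$ (randomized), whose number of force evaluations per step depends only on $k$. For $k=1$ these numbers are one and three. For every problem in $\mathcal C_k$ and every $h\in(0,1]$:

(a) $\mathrm D_k$, and every realization of $\mathrm R_k$, satisfies $E_q+hE_v\le Ch^{k+1}$.

(b) For all $\lambda>0$, $\mathrm R_k$ satisfies
$$\Pr\big(E_q+hE_v>C(1+\lambda)h^{k+3/2}\big)\le4e^{-\lambda^2/2}.$$

**Theorem 2 (symplectic version).** Consider problems in $\mathcal C_1$ with $H=\mathbb R^d$, $B=0$, $g=-\nabla V\in C^3$ and $\|g'''\|\le M$. There is an explicit randomized method satisfying (a) and (b) with $k=1$, all of whose realizations are symplectic. Each step uses three forces and one Hessian–vector product.

For the lower bounds, an *algorithm with $N$ queries* knows $\Omega,B,q_0,v_0$ and may perform arbitrary measurable computations. It learns about $g$ through at most $N$ adaptively chosen values $g(x)$ or $g'(x)w$. It then outputs $(\hat q,\hat v)$. This allows arbitrary filters, stages, multistep formulas, variable steps and postprocessing.

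**Theorem 3 (barriers).** Let $M=T=1$. For each $k$ there is $c_k>0$ such that the following hold for all $N\ge1$.

(a) Every deterministic algorithm with $N$ queries satisfies
$$|\hat q-q(1)|\ge c_kN^{-k-1},\qquad |\hat v-\dot q(1)|\ge c_kN^{-k}$$
on some problem in $\mathcal C_k$ with $B=0$ and **linear symmetric** $g$.

(b) Every randomized algorithm with $N$ queries satisfies
$$|\hat q-q(1)|\ge c_kN^{-k-3/2},\qquad |\hat v-\dot q(1)|\ge c_kN^{-k-1/2}$$
with probability at least $0.99$ on some such problem.

(c) On $\mathcal C_1$, a deterministic lower bound $cN^{-2}$ holds even for a single slow coordinate, one lying in $\ker\Omega$. It persists if any fixed number of derivatives of $g$ must be bounded by $1$, with $c>0$ depending on that number.

The optimal worst-case orders in terms of $N$ are therefore exactly:

| | Position | Velocity |
|---|---|---|
| Finite energy, deterministic | $2$ | $1$ |
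| Finite energy, randomized | $5/2$ | $3/2$ |
| $\mathcal C_k$, deterministic | $k+1$ | $k$ |
| $\mathcal C_k$, randomized | $k+3/2$ | $k+1/2$ |

The upper bounds in the first row (for $B=0$) and the deterministic upper bound of order $k$ in velocity were known. The other upper bounds, and the barriers, are new.

Since the hard forces in (a) and (b) are linear, no additional smoothness of $g$ changes the table. The barriers do not apply to methods given structural information about $g$, such as locality.

### The idea and its sources

Hochbruck and Merk [11] study one charged particle in a constant magnetic field. They build integrators with bounded filters from the variation-of-constants formula and track how the defects add up. Their Lemma 6.7 explains the first-order velocity error. In the eigenbasis of the fast rotation, defects from the off-diagonal entries of the force Jacobian cancel over many steps, while defects from its **diagonal** accumulate.

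We use this observation twice. With many frequencies, the exact solution encodes that diagonal, which cannot be recovered from a few matrix–vector products. This gives the barriers. Conversely, a random correction makes the accumulating defects cancel while keeping the filters bounded.

Gaining half an order by random quadrature is an established idea [12, 13]. Here plain sampling would destroy the cancellation responsible for the extra order in position, and we restore it with a control variate. The lower bounds use the resisting-oracle argument of Nemirovski and Yudin, and Gaussian conditioning as in [15].

## 2. Two norms and a convergence lemma

For $y=(q,v)\in X=D(\Omega)\times H$, set

$$Py=q,\qquad Jw=(0,w),\qquad Ly=(v,-\Omega^2q+Bv),\qquad \Lambda=(I+\Omega^2)^{1/2},$$

$$\|y\|_1^2=|\Lambda q|^2+|v|^2,\qquad \|y\|_0^2=|q|^2+|\Lambda^{-1}(v-Bq)|^2.$$

Both norms come from inner products, and both dominate $|q|$.

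The operator $L$, with domain $D(\Omega^2)\times D(\Omega)$, is a bounded perturbation of a skew-adjoint operator on $(X,\|\cdot\|_1)$. It generates a group $U(t)$, which conserves $|\Omega q|^2+|v|^2$. Solutions of (1) are understood as mild solutions:

$$y(t)=U(t)y_0+\int_0^tU(t-s)Jg(q(s))\,ds .$$

The quantity $\mathcal E=(|\Omega q|^2+|\dot q|^2)^{1/2}$ satisfies $\mathcal E(t)\le M+\int_0^t|g(q)|$. Also $|g(q(t))|\le M+M\int_0^t\mathcal E$. Gronwall's lemma gives

$$|\dot q(t)|+|g(q(t))|\le C. \tag{2}$$

A bar denotes the mean over $s\in[0,h]$. Define

$$S(t)=PU(t)J,\qquad K(s)=U(h-s)J.$$

**Lemma 4.** For $i\in\{0,1\}$ and $0\le s\le h\le1$,

$$\|U(t)y\|_i\le e^{|t|/2}\|y\|_i,\qquad |S(t)w|\le|t||w|, \tag{3}$$

$$\|K(s)w\|_i\le C|\Lambda^{i-1}w|\le C|w|,\qquad \|(K(s)-\bar K)w\|_i\le Ch^{1-i}|w|. \tag{4}$$

*Proof.* By density it suffices to consider classical solutions of $\dot y=Ly$. Using $\frac d{dt}(v-Bq)=-\Lambda^2q+q$ and $\langle q,Bq\rangle=0$, we get

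$$\tfrac d{dt}\|y\|_1^2=2\langle q,v\rangle,\qquad \tfrac d{dt}\|y\|_0^2=2\langle q,\Lambda^{-2}(v-Bq)\rangle .$$

Each right side is at most the corresponding $\|y\|_i^2$ in modulus. This proves the bound on $U$. The velocity component of $U(t)Jw$ has norm at most $|w|$, which gives the bound on $S$.

The first bound in (4) follows from $\|Jw\|_i=|\Lambda^{i-1}w|$, and it implies the second for $i=1$. For $i=0$ and $w\in D(\Omega)$, we have $\|LJw\|_0=\|(w,Bw)\|_0=|w|$. Hence $\|\frac d{ds}K(s)w\|_0\le C|w|$. Integrate and use density. ∎

We use Pinelis's inequality [16, Theorem 3.5]. If $X_1,\dots,X_n$ are independent centred random vectors in a separable Hilbert space with $\|X_j\|\le\beta$, then

$$\Pr\Big(\max_{m\le n}\|X_1+\dots+X_m\|\ge\lambda\beta\sqrt n\Big)\le2e^{-\lambda^2/2}. \tag{5}$$

Let $\xi_0,\xi_1,\dots$ be independent and uniform on $[0,h]$. Consider a method

$$y_{n+1}=U(h)y_n+hF(y_n,\xi_n)$$

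with $F$ continuous. Its error is $e_n=y_n-y(t_n)$, and its defect is

$$\delta_n(\xi)=F(y(t_n),\xi)-\frac1h\int_0^hK(s)g(q(t_n+s))\,ds .$$

**Lemma 5.** Fix $i\in\{0,1\}$ and $\alpha>0$. Suppose that for all $n$, $\xi$ and $\tilde y\in X$,

$$\|F(\tilde y,\xi)-F(y(t_n),\xi)\|_i\le C\|\tilde y-y(t_n)\|_i \tag{6}$$

and $\|\delta_n(\xi)\|_i\le Ch^\alpha$. Then every realization satisfies $\max_n\|e_n\|_i\le Ch^\alpha$.

If also $\|\bar\delta_n\|_i\le Ch^{\alpha+1/2}$, then

$$\Pr\Big(\max_n\|e_n\|_i>C(1+\lambda)h^{\alpha+1/2}\Big)\le2e^{-\lambda^2/2}.$$

*Proof.* Put $\Sigma_n=h\sum_{j<n}U(-t_{j+1})\delta_j(\xi_j)$. Discrete variation of constants gives

$$e_n=h\sum_{j<n}U(t_n-t_{j+1})\big[F(y_j,\xi_j)-F(y(t_j),\xi_j)\big]+U(t_n)\Sigma_n .$$

By (3), (6) and Gronwall's lemma, $\max_n\|e_n\|_i\le C\max_n\|\Sigma_n\|_i$. This proves the first claim.

The summands of $\Sigma_n$ are independent, because the defects are evaluated on the exact solution. Their means contribute at most $Ch^{\alpha+1/2}$. There are at most $T/h$ centred parts, each of norm at most $Ch^{\alpha+1}$. Apply (5) in the completion of $(X,\|\cdot\|_i)$. ∎

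## 3. The optimal integrators

We use three operators on $C([0,h],H)$:

- $\operatorname{Proj}$, the $L^2$-orthogonal projection onto polynomials of degree less than $k$;
- $\operatorname{Int}$, polynomial interpolation at the $k+1$ nodes $0,h/k,\dots,h$;
- the convolution $(S*f)(s)=\int_0^sS(s-r)f(r)\,dr$.

In the supremum norm, the first two have norms bounded in terms of $k$ alone. The third has norm at most $h^2/2$.

**One step from $y$.** Let $u(s)=PU(s)y$, $p^0=u$ and $m=\lfloor k/2\rfloor$. For $\ell=0,\dots,m$ compute

$$x^\ell=\operatorname{Proj}p^\ell,\qquad f^\ell=\operatorname{Int}g(x^\ell),\qquad p^{\ell+1}=u+S*f^\ell .$$

Set $x=x^m$, $f=f^m$, $p=p^{m+1}$ and $z=p^m-x^m$. Note that $\bar z=0$. Define

$$b(s)=g(p(s))-f(s),\qquad c(s)=\frac{g(x(0)+\sqrt h\,z(s))-g(x(0))}{\sqrt h}.$$

The two methods are

$$\mathrm D_k:\ \ F=\overline{Kf},\qquad\qquad \mathrm R_k:\ \ F=\overline{Kf}+K(\xi)b(\xi)-\bar Kc(\xi). \tag{7}$$

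The functions $b,c$ are evaluated only at $\xi$. A step therefore needs at most $(m+1)(k+1)+2$ forces. All integrals are polynomial moments of the linear flow, so the filters have no poles.

**The finite-energy method.** For $k=1$ the step is

$$x=\bar u,\qquad a=g(x),\qquad b=g\big(u(\xi)+W(\xi)a\big)-a,\qquad c=\frac{g\big(x+\sqrt h\,(u(\xi)-x)\big)-a}{\sqrt h},$$

$$y^+=U(h)y+h\bar K(a-c)+hK(\xi)b,$$

where $W(s)=\int_0^sS(r)\,dr$. For $B=0$,

$$x=\operatorname{sinc}(h\Omega)q+\tfrac h2\operatorname{sinc}^2(\tfrac h2\Omega)v,\qquad W(s)=\tfrac{s^2}2\operatorname{sinc}^2(\tfrac s2\Omega),$$

and omitting $b,c$ gives a mollified impulse method.

### Proof of Theorem 1

Apply one step to the exact value $y=y(t_n)$. Write $q(s)$ for $q(t_n+s)$, so that $q=u+S*g(q)$.

**Step 1: the predictor.** Taylor's theorem, (2) and the definition of $\mathcal C_k$ give

$$\|q-\operatorname{Proj}q\|_\infty+\|g(q)-\operatorname{Int}g(q)\|_\infty\le Ch^k.$$

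Let $\varepsilon_\ell=\|p^\ell-q\|_\infty$. Then $\varepsilon_0\le Ch^2$, and

$$\|x^\ell-q\|_\infty+\|f^\ell-g(q)\|_\infty\le C(\varepsilon_\ell+h^k),\qquad \varepsilon_{\ell+1}\le Ch^2(\varepsilon_\ell+h^k).$$

Thus $\varepsilon_\ell\le Ch^{\min(2\ell+2,\,k+2)}$. Since $2m+2\ge k+1$, we obtain

$$x-q=O(h^k),\quad z=O(h^k),\quad p=x+z+O(h^{k+1}),\quad \rho:=g(q)-g(p)=O(h^{k+2}). \tag{8}$$

**Step 2: the control variate.** The polynomial $x$ differs by $O(h^k)$ on $[0,h]$ from the Taylor polynomial of $q$ of degree $k-1$. By the inverse inequality for polynomials, its derivatives of orders $1,\dots,k-1$ are bounded. Its higher derivatives vanish. Hence $(g\circ x)^{(k+1)}=O(1)$, and so $f=g(x)+O(h^{k+1})$.

Put $A=g'(x(0))$. Using (8) and $x(s)-x(0)=O(h)$, we get

$$b=Az+O(h^{k+1}),\qquad c=Az+O(h^{2k+1/2}).$$

Since $\bar z=0$ and $2k\ge k+1$,

$$b=O(h^k),\qquad b-c=O(h^{k+1}),\qquad \bar c=O(h^{k+3/2}). \tag{9}$$

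**Step 3: the defect.** Define

$$Z=Kb-\bar Kc=(K-\bar K)b+\bar K(b-c).$$

By (4) and (9), $\|Z(s)\|_i\le Ch^{k+1-i}$ for $i=0,1$.

We have $g(q)=f+b+\rho$ and $\overline{Kb}=\bar Z+\bar K\bar c$. The defect of $\mathrm R_k$ is therefore

$$\delta_n(\xi)=Z(\xi)-\bar Z-\bar K\bar c-\overline{K\rho}.$$

The defect of $\mathrm D_k$ is the same expression without $Z(\xi)$. Both satisfy $\|\delta_n\|_i\le Ch^{k+1-i}$. For $\mathrm R_k$, (8) and (9) also give $\|\bar\delta_n\|_i\le Ch^{k+3/2}$.

**Step 4: stability.** Mark quantities computed from an arbitrary $\tilde y$ with a tilde, and put $\epsilon=\|\tilde y-y\|_i$. By (3), $\|\tilde u-u\|_\infty\le C\epsilon$. Since $g$ is Lipschitz and the three linear operators are bounded, $x,f,p,z,b$ each change by at most $C\epsilon$.

For $c$, use

$$c=\int_0^1g'\big(x(0)+\theta\sqrt h\,z\big)z\,d\theta .$$

This gives

$$|\tilde c-c|\le M|\tilde z-z|+M\big(|\tilde x(0)-x(0)|+|\tilde z-z|\big)|z|\le C\epsilon. \tag{10}$$

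Now (4) yields (6).

Apply Lemma 5 with $\alpha=k+1-i$. The case $i=0$ bounds $E_q$, and the case $i=1$ bounds $E_v$. ∎

## 4. The symplectic method: proof of Theorem 2

For a map $\Pi(q,v)=\alpha(\Omega)q+\beta(\Omega)v$ with real functions $\alpha,\beta$, define

$$\Pi^\sharp w=(-\beta(\Omega)w,\ \alpha(\Omega)w).$$

Then $\Pi\Pi^\sharp=0$. Consequently the *kick* $y\mapsto y+\tau\Pi^\sharp g(\Pi y)$ leaves $\Pi y$ unchanged. It is the exact time-$\tau$ flow of the Hamiltonian $V(\Pi y)$, and so it is symplectic.

Take $\Pi(s)=PU(s)$, for which $\Pi(s)^\sharp=U(-s)J$. Set

$$\Pi_+=\Pi(\xi),\qquad \Pi_-=2\bar\Pi-\Pi(\xi),\qquad g_2(x)=g'(x)\bar Wg(x).$$

Since $g'$ and $\bar W$ are symmetric, $g_2$ is the gradient of $\frac12\langle g,\bar Wg\rangle$. It is a filtered form of the Takahashi–Imada correction. The method is

$$\begin{aligned}
y^{(1)}&=y+\tfrac h2\Pi_-^\sharp g(\Pi_-y),\\
y^{(2)}&=y^{(1)}+\tfrac h2\Pi_+^\sharp g(\Pi_+y^{(1)}),\\
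y^+&=U(h)\big[y^{(2)}+h\bar\Pi^\sharp g_2(\bar\Pi y^{(2)})\big].
\end{aligned}$$

It is a composition of symplectic maps.

**Defect.** Start from $y=y(t_n)$, and write

$$x=\bar u,\quad z=u-x,\quad a=g(x),\quad A=g'(x),\quad \gamma=\tfrac12g''(x)[z,z],\quad \nu(s)=h\Pi(s)\bar\Pi^\sharp a .$$

By (2) and (8), $a=O(1)$, $z=O(h)$ and $\gamma=O(h^2)$. The operator $\Pi(s)\Pi(r)^\sharp=S(s-r)$ has norm at most $h$ and is odd in $s-r$. Hence $\nu=O(h^2)$ and $\bar\nu=0$.

The three evaluation points are $x-z$, then $x+z+\nu+O(h^3)$, then $x+O(h^2)$, with functions evaluated at $\xi$. Up to $O(h^3)$, the corresponding forces are

$$a-Az+\gamma,\qquad a+Az+\gamma+A\nu,\qquad A\bar Wa .$$

Since $U(h)\Pi(s)^\sharp=K(s)$,

$$F=\bar K(a+\gamma+A\bar Wa)+(K-\bar K)Az+\tfrac12KA\nu+O(h^3).$$

For the exact solution, $q=x+z+Wa+O(h^3)$, so

$$g(q)=a+Az+\gamma+AWa+O(h^3).$$

By (4), replacing $K$ with $\bar K$ in front of an $O(h^2)$ vector costs $O(h^{3-i})$ in $\|\cdot\|_i$. Using $\bar z=\bar\nu=0$, we find

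$$\delta_n(\xi)=Z(\xi)-\bar Z+O(h^{3-i}),\qquad Z=(K-\bar K)Az+\bar K(\gamma+\tfrac12A\nu).$$

Thus $\|\delta_n\|_i\le Ch^{2-i}$ and $\|\bar\delta_n\|_i\le Ch^{3-i}$.

**Stability.** Each evaluation point is a term $\Pi y$ plus bounded operators applied to earlier forces. We have $|\Pi(\tilde y-y)|\le C\|\tilde y-y\|_i$, and $g$ is Lipschitz. Moreover,

$$|g_2(\tilde x)-g_2(x')|\le Ch^2(1+|g(x')|)\,|\tilde x-x'|,$$

and $g(x')=O(1)$ at the point $x'$ generated by $y(t_n)$. This proves (6). Lemma 5 with $\alpha=2-i$ completes the proof. ∎

## 5. The barriers: proof of Theorem 3

### The solution encodes the diagonal

Let $d=\max(4N,900)$ and $\sigma=\frac12(13d)^{1-k}$. On $\mathbb R^d$ take

$$\Omega=\operatorname{diag}(\omega_1,\dots,\omega_d),\qquad \omega_j=2\pi(d+j),\qquad \Omega q_0=v_0=\frac{\sigma}{\sqrt{2d}}(1,\dots,1)^{\mathsf T}.$$

Let $g(q)=Aq$, where $A$ is symmetric and $\|A\|\le1$.

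All these problems lie in $\mathcal C_k$. Indeed, $\Omega_A=(\Omega^2-A)^{1/2}$ has norm at most $13d$, and the conserved quantity $|\Omega_Aq|^2+|\dot q|^2$ is at most $4\sigma^2$. Hence $|q^{(j)}|\le2\sigma(13d)^{j-1}\le1$ for $1\le j\le k$. The other conditions are immediate.

Write $\operatorname{diag}A\in\mathbb R^d$ for the diagonal of $A$. From the algorithm's output, form two estimates of it:

$$\hat a_v=\frac{\sqrt{8d}}\sigma\,\Omega(\hat v-v_0),\qquad \hat a_q=-\frac{\sqrt{8d}}\sigma\,\Omega^2(\hat q-q_0).$$

**Lemma 6.** If both estimates are at distance at least $\Delta$ from $\operatorname{diag}A$, then

$$\min\big\{|\hat v-\dot q(1)|,\ 4\pi d\,|\hat q-q(1)|\big\}\ge\sigma\Big(\frac{\Delta}{36d^{3/2}}-\frac1{30d^2}\Big). \tag{11}$$

*Proof.* The solution for $A=0$ is

$$u_j(s)=\frac{\sigma}{\sqrt{2d}\,\omega_j}(\cos\omega_js+\sin\omega_js),$$

and $|u|\le\sigma/(2\pi d)$. Variation of constants gives $\|q-u\|_\infty\le\|q\|_\infty/(2\pi d)$ on $[0,1]$. Therefore

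$$\|q-u\|_\infty\le\frac{\sigma}{2\pi d(2\pi d-1)}\le\frac\sigma{30d^2}. \tag{12}$$

Since every $\omega_j$ is a multiple of $2\pi$,

$$\dot q(1)-v_0=\int_0^1\cos(s\Omega)Aq(s)\,ds,\qquad -\Omega(q(1)-q_0)=\int_0^1\sin(s\Omega)Aq(s)\,ds .$$

Replacing $q$ by $u$ changes each integral by at most $\sigma/(30d^2)$. After this replacement, orthogonality of the trigonometric functions removes all off-diagonal entries of $A$. Both integrals become

$$\frac\sigma{\sqrt{8d}}\,\Omega^{-1}\operatorname{diag}A .$$

The claim follows from $\|\Omega\|=4\pi d$ and $4\pi\sqrt8<36$. ∎

### (a) Deterministic algorithms

Run the algorithm with $g=0$. At most $2N\le d/2$ vectors occur in its queries. Let $Q$ be the orthogonal projector onto their orthogonal complement.

The three matrices $A=0,Q,-Q$ give identical answers, and hence identical outputs. Moreover,

$$|\operatorname{diag}Q|\ge\frac{\operatorname{tr}Q}{\sqrt d}\ge\frac{\sqrt d}2 .$$

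Each of $\hat a_v,\hat a_q$ is therefore at distance less than $\sqrt d/4$ from at most one of the three diagonals. For a remaining matrix, Lemma 6 applies with $\Delta=\sqrt d/4$.

Since $d\ge900$, the right side of (11) is then at least $\sigma/(150d)$. As $d\le900N$, this proves (a).

### (b) Randomized algorithms

Let $Y$ be a $d\times d$ matrix of independent standard normal entries. Put

$$G=\tfrac12(Y+Y^{\mathsf T}),\qquad A=\frac{G}{3\sqrt d}.$$

Then $G$ is a standard Gaussian vector in the space of symmetric matrices with the Frobenius inner product. The bound $\Pr(\|Y\|>2\sqrt d+t)\le e^{-t^2/2}$ [17, Theorem II.13] gives

$$\Pr(\|A\|>1)\le e^{-d/2}.$$

Extend the algorithm to inadmissible answers in any measurable way that uses at most $N$ queries.

Fix the algorithm's internal randomness. Each query reveals one product $Gw$. We may assume the queried vectors $w_1,\dots,w_N$ are orthonormal, since orthogonalizing them and replacing redundant ones loses no information. Define

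$$Q_j=I-\sum_{l\le j}w_lw_l^{\mathsf T},\qquad \mathcal S_j=\{R=R^{\mathsf T}:R=Q_jRQ_j\}.$$

*Claim.* Given the first $j$ answers, $G-Q_jGQ_j$ is known and $Q_jGQ_j$ is standard Gaussian in $\mathcal S_j$.

This holds for $j=0$. Given the first $j$ answers, $w_{j+1}$ is fixed. The next answer is equivalent to the value of the linear map $R\mapsto Rw_{j+1}$ at $R=Q_jGQ_j$. The kernel of this map in $\mathcal S_j$ is $\mathcal S_{j+1}$, so the answer reveals exactly the component orthogonal to $\mathcal S_{j+1}$. The remaining component, $Q_{j+1}GQ_{j+1}$, is independent of it and standard Gaussian. This proves the claim by induction.

Put $Q=Q_N$. Given all answers, $\operatorname{diag}G$ is Gaussian with some covariance $\Gamma$. Taking the diagonal is a contraction, so $0\le\Gamma\le I$. Also,

$$\operatorname{tr}\Gamma=\sum_j\|Qe_je_j^{\mathsf T}Q\|_F^2=\sum_jQ_{jj}^2\ge\frac{(\operatorname{tr}Q)^2}{d}\ge\frac d4 .$$

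Let $\mu$ be any vector determined by the answers. The Gaussian integral and the inequality $\log(1+t)\ge t/2$ on $[0,1]$ give, conditionally on the answers,

$$\mathbb E\,e^{-|\operatorname{diag}G-\mu|^2/2}\le\det(I+\Gamma)^{-1/2}\le e^{-d/16}.$$

By Markov's inequality,

$$\Pr\big(|\operatorname{diag}G-\mu|\le\sqrt d/4\big)\le e^{-d/32}.$$

Apply this with $\mu=3\sqrt d\,\hat a_v$ and $\mu=3\sqrt d\,\hat a_q$. With probability at least $1-3e^{-d/32}>0.99$, we have $\|A\|\le1$ and both estimates miss $\operatorname{diag}A$ by at least $1/12$.

Now average over the internal randomness. By Fubini's theorem, there is a fixed admissible $A$ for which both estimates miss by at least $1/12$ with probability at least $0.99$. For $\Delta=1/12$ and $d\ge900$, the right side of (11) is at least $\sigma/(900d^{3/2})$. This proves (b).

### (c) A slow coordinate

Add a coordinate $\theta$ of frequency zero, and take

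$$\theta(0)=\dot\theta(0)=0,\qquad \Omega q_0=d^{-1/2}(1,\dots,1)^{\mathsf T},\qquad v_0=0.$$

Run the algorithm with $g=0$. Let $Q$ project onto the orthogonal complement of the $q$-parts of all query vectors, so that $\operatorname{tr}Q\ge d/2$. Define

$$g_\pm=\pm\kappa\nabla\big[\sin\theta\,(1-e^{-|Qq|^2})\big].$$

Along any unit-speed line, $e^{-|Qq|^2}$ has the form $\beta e^{-(at+b)^2}$ with $0<\beta\le1$ and $|a|\le1$. By polarization, each of its derivatives is bounded independently of $d$ and $Q$. A fixed small $\kappa\le\frac12$ therefore makes both problems admissible.

Both forces vanish on the subspace $\{Qq=0\}$, and so do their derivatives along it. The algorithm thus gives the same output for both.

The fast variables solve $\ddot q=-\Omega^2q+A(t)q$ with $\|A(t)\|\le2\kappa\le1$. The proof of (12) gives $\|q-u\|_\infty\le1/(30d^2)$, where now $u_j(s)=\cos(\omega_js)/(\sqrt d\,\omega_j)$. Since $u(1-s)=u(s)$,

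$$\int_0^1(1-s)|Qu|^2ds=\frac12\int_0^1|Qu|^2ds=\frac1{4d}\sum_j\frac{Q_{jj}}{\omega_j^2}\ge\frac1{(36d)^2}.$$

The slow equation is $\ddot\theta=\pm\kappa\cos\theta\,(1-e^{-|Qq|^2})$. Here $|\theta|\le\frac14$ and $|q|\le1$, so

$$\pm\theta(1)\ge\frac\kappa4\int_0^1(1-s)|Qq|^2ds\ge\frac\kappa4\Big(\frac1{36d}-\frac1{30d^2}\Big)^2\ge\frac{\kappa}{6400\,d^2}.$$

The common output misses one of the two values by at least this amount. ∎

## 6. A consequence for wave equations

Consider

$$\partial_t^2q=\nabla\cdot(a\nabla q)+\phi(\cdot,q)$$

on a bounded domain, with Dirichlet conditions and data in $H_0^1\times L^2$. Let $a$ be measurable, symmetric, bounded and uniformly elliptic. Let $\phi$ be measurable in space and $C^2$ in $q$, with $\phi(\cdot,0)\in L^2$ and with $\partial_q\phi$, $\partial_q^2\phi$ bounded. This includes the sine-Gordon equation in a rough medium.

**Corollary 7.** In the probabilistic sense of Lemma 5, with constants that may also depend on the domain and the coefficient bounds:

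(a) In every space dimension, $\mathrm R_1$ with $c$ omitted has order $3/2$ in $H_0^1\times L^2$.

(b) In one space dimension, $\mathrm R_1$ has order $5/2$ in $L^2\times H^{-1}$.

*Proof.* Take $H=L^2$, so that $D(\Omega)=H_0^1$. The force $g$ is Lipschitz on $H$, although generally not $C^2$. For $k=1$ we have $f=g(x)$. The estimates (8), the bound $b=O(h)$, and the stability of $x,f,p,z,b$ then need only the Lipschitz property.

(a) The defect is $K(\xi)b(\xi)-\overline{Kb}-\overline{K\rho}$. In $\|\cdot\|_1$ it is $O(h)$, with mean $O(h^3)$. Apply Lemma 5 with $i=\alpha=1$.

(b) Let $g'(x)$ denote multiplication by $\partial_q\phi(\cdot,x)$. It is uniformly bounded on $L^2$, and $g(x+w)-g(x)=\int_0^1g'(x+\theta w)w\,d\theta$. The one-dimensional embedding $L^1\subset H^{-1}$ gives

$$|\Lambda^{-1}(g'(x)-g'(\tilde x))w|\le C|x-\tilde x||w|.$$

Hence the bounds on $b-c$, $\bar c$ and $\tilde c-c$ in (9) and (10) hold after applying $\Lambda^{-1}$. These vectors enter the proof only through $\bar K$, and $\|\bar Kw\|_0\le C|\Lambda^{-1}w|$ by (4). The proof of Theorem 1 therefore applies with $i=0$. ∎
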